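\documentclass[11pt,letterpaper]{amsart}
\usepackage{times,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\lan}[1]{\langle #1\rangle}
\newcommand{\br}{{\mathbb R}}
\newcommand{\bt}{{\mathbb T}}
\newcommand{\bz}{{\mathbb Z}}
\newcommand{\cd}{\mathcal D}
\newcommand{\ce}{\mathcal E}
\newcommand{\cf}{\mathcal F}
\newcommand{\ch}{\mathcal H}
\newcommand{\cl}{\mathcal L}
\newcommand{\cn}{\mathcal N}
\newcommand{\rr}{\mathcal R}
\newcommand{\ve}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\p}{\partial}
\newcommand{\IM}{\operatorname{Im}}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\sa}{\mathsf a}
\newcommand{\sm}{\mathsf m}

\begin{document}

\title[Periodic KdV in $H^{-5/6}$]{Well-posedness of the Periodic Korteweg-de Vries Equation in $H^{-\frac56}(\mathbb T)$ by Normal Forms, and an Obstruction Below}
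\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using finitely many normal form reductions, we prove that the periodic KdV equation is globally well-posed in $H^s(\mathbb T)$, $-\frac56\le s<0$, for data of any size. This extends the local, small-data theory of McConnell and Oh for $s>-\frac23$. The proof needs neither inverse spectral theory nor commuting flows. It remains valid when an arbitrary bounded Fourier multiplier and a Lipschitz source with values in $L^2$ are added to the equation. We show that the exponent $-\frac56$ is sharp for this class of equations.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns real-valued, mean-zero solutions of
\begin{equation}\label{eq:kdv}
\left|\begin{array}{l} u_t+u_{xxx}=3(u^2)_x+Mu+\ce(t,u)\\ u|_{t=0}=u_0\in H^s(\bt).\end{array}\right.
\end{equation}
For $M=0$ and $\ce=0$ this is the Korteweg-de Vries (KdV) equation; the factor $3$ can be scaled away. The two additional terms destroy the exact solvability of KdV. We assume the following about them.
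\begin{itemize}
\item[(H)] $M$ is a Fourier multiplier whose symbol $(m_k)$ is bounded, with $m_{-k}=\overline{m_k}$ and $m_0=0$. The map $\ce:\br\times H^{-5/6}\to L^2$ is continuous, bounded, and Lipschitz in $u$ uniformly in $t$. Its values are real and have mean zero.
\end{itemize}
No regularity of $m_k$ in $k$ is required.

The Fourier restriction method gives well-posedness of periodic KdV in $L^2$, by Bourgain \cite{Bour}, and in $H^s$ for $s\ge-\frac12$, by Kenig, Ponce and Vega \cite{KPV} and Colliander, Keel, Staffilani, Takaoka and Tao \cite{CKSTT}. Below $-\frac12$ the flow is not uniformly continuous \cite{CCT}, so a standard contraction argument cannot go further.

Complete integrability reaches $s=-1$. Kappeler and Topalov \cite{KT} proved this with Birkhoff coordinates, and Killip and Vi\c{s}an \cite{KV} with commuting flows. Molinet \cite{Mol} showed that the flow is discontinuous for $s<-1$. The positive results do not automatically survive a perturbation. For example, the $H^{-1}$ theory of weakly damped, forced KdV in \cite{Shan} is developed without uniqueness. For Benjamin-Ono, a perturbation theory in Birkhoff coordinates is given in \cite{GL}.

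Normal forms give access to part of the range between $-1$ and $-\frac12$. For the modified KdV equation (mKdV), whose exponents are higher by one, Takaoka and Tsutsumi \cite{TT} reached $s>\frac38$. Nakanishi, Takaoka and Tsutsumi \cite{NTT} reached $s>\frac13$, with existence for $s>\frac14$, and Molinet, Pilod and Vento \cite{MPV} proved unconditional uniqueness for $s\ge\frac13$. For KdV itself, McConnell and Oh \cite{MO} proved local well-posedness for $s>-\frac23$ and small data, with uniqueness in a space depending on the data. To our knowledge this is the widest Sobolev range obtained on $\bt$ by such methods.

It is natural to ask whether this approach can be continued down to $H^{-1}$. Bourgain spaces and lower bounds for resonance functions are insensitive to a bounded change of the dispersion relation, so \eqref{eq:kdv} is a natural setting for the question. In this setting the answer is no, and the exact threshold is $-\frac56$.

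\begin{theorem}\label{th:1}
Assume {\rm(H)} and let $-\frac56\le s<0$. For every real, mean-zero $u_0\in H^s(\bt)$ and every $T>0$, problem \eqref{eq:kdv} has a unique solution $u\in C([-T,T];H^s)$. The data-to-solution map is continuous.
\end{theorem}

As in \cite{MO}, the equation is interpreted through a quadratic normal form (Definition~\ref{def:sol}). No auxiliary space is needed for uniqueness. The solution is the limit of the smooth solutions obtained by regularizing $u_0$ and $\ce$.

\begin{theorem}\label{th:2}
Let $-\frac56-\frac1{600}\le s<-\frac56$. There are $M$ and $\ce$ satisfying {\rm(H)} with the following properties.
\begin{enumerate}
\item $M$ is skew-adjoint, and its norm is as small as we wish. For every $k$, the map $\ce(t,\cdot)$ is bounded and Lipschitz from $H^s$ to $H^k$, uniformly in $t$.
\item There are two sequences of smooth solutions of \eqref{eq:kdv} that converge in $C([0,1];H^s)$ to limits $u$ and $\tilde u$, where $u(0)=\tilde u(0)$ but $u\ne\tilde u$ on every interval $[0,T]$.
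\end{enumerate}
In particular, Theorem~\ref{th:1} does not extend to any $s<-\frac56$.
\end{theorem}

For unperturbed KdV, existence and continuity in Theorem~\ref{th:1} are contained in \cite{KT}, as they are in the range of \cite{MO}. What is new is the normal form proof, its stability under {\rm(H)}, and the sharp threshold. Theorem~\ref{th:2} uses a smoothing source to couple different scales. We do not decide whether a bounded multiplier alone can cause ill-posedness for $-1\le s<-\frac56$.

We describe the approach. A quadratic normal form turns \eqref{eq:kdv} into a perturbed mKdV equation for $w\approx\p_x^{-1}u$. At frequency $N$ this function has size $\ve=N^{-s-1}$, and its $n$-th mode rotates with the nonlinear frequency $-6n|w_n|^2$. Following the idea of \cite{TT,NTT,MO}, we compare two solutions by showing that $n|w_n|^2$, suitably corrected, changes by a bounded amount. The leading change caused by $M$ that cannot be integrated by parts is sextic, of size $N\ve^6$. It is bounded exactly when $s\ge-\frac56$. After a cubic and a quintic normal form, the error in the equation for the phases has the same size.

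The proof uses one algebraic property of KdV: the corrections to $|w_n|^2$ can be found without small divisors (Lemma~\ref{le:I}). We verify this with the classical Riccati recursion for conservation laws \cite{MGK,WSK}, and we use finitely many of its terms. This identity does belong to the integrable structure of KdV, but no spectral theory, action-angle variables or commuting flows enter the proof of Theorem~\ref{th:1}.

When $N\ve^6$ is large, four modes near $N$ form an inverted pendulum that amplifies perturbations at the rate $(N\ve^6)^{1/2}$. For Theorem~\ref{th:2} we place such pendula at infinitely many scales and let a disturbance descend from infinite frequency, in the spirit of Lorenz \cite{Lor}. This part does use the Birkhoff coordinates of \cite{GK,KM}.

Section~\ref{s:not} fixes notation and Section~\ref{s:sp} contains the space-time estimate. Section~\ref{s:set} introduces the transformed equation and its cancellation structure. The normal form estimates are in Section~\ref{s:est}. Theorems~\ref{th:1} and~\ref{th:2} are proved in Sections~\ref{s:p1} and~\ref{s:p2}.

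\section{Notations}\label{s:not}

Let $\bt=\br/2\pi\bz$. We write $\int f$ for the mean of $f$, $f_k$ for its Fourier coefficients, and $P_J$ for the projection to $|k|\le J$. The $L^p$ norm is $\|f\|_p$, while $\|f\|_{\ell^p}$ is the norm of the sequence $(f_k)$. Set
\[
\cd=\p_t+\p_x^3,\qquad \|f\|_\cf=\sup_k\lan k|f_k|,\qquad (\ch f)_n=\sum_k\frac{|f_k|}{\lan{|k|-|n|}}.
\]
By Young's inequality, $\ch$ maps $\ell^q$ to $\ell^{q'}$ whenever $1<q<q'\le\infty$. ``Smooth'' means smooth in $x$.

We work with polynomials in the variables $w_k$, treated as independent complex variables. In such expressions $|w_k|^2$ means $w_kw_{-k}$. The derivative of $P$ in the direction $h$ is $dP[h]$. The majorant $\underline P$ is obtained by taking absolute values of all coefficients and variables.

Put $\cl P=dP[-w_{xxx}]$ if $P$ is scalar, and $\cl P=dP[-w_{xxx}]+P_{xxx}$ if $P$ is function-valued. In the two cases,
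\begin{equation}\label{eq:chain}
\tfrac{d}{dt}P=\cl P+dP[\cd w],\qquad \cd P=\cl P+dP[\cd w].
\end{equation}
The operator $\cl$ multiplies a monomial $\prod w_{k_j}$ by $i\sum k_j^3$ in the first case, and by $i(\sum k_j^3-k^3)$ in the second, where $k$ is the output frequency. The monomial is \emph{resonant} if this factor vanishes.

For $k=k_1+k_2+k_3$ let $l_j=k-k_j$, so that
\[
k^3-k_1^3-k_2^3-k_3^3=3l_1l_2l_3,\qquad l_1+l_2+l_3=2k.
\]
Let $k^*$ be the largest of $|k|,|k_1|,|k_2|,|k_3|$, and let $l_*=\min|l_j|$. Then $k^*\sim\max|l_j|$. We call the interaction \emph{separated} if one of these four moduli is at most $k^*/2$. The four moduli differ by at most $|l_i|+|l_j|$ for any $i\ne j$. Hence, in a separated interaction, two of the $|l_j|$ are at least $k^*/4$.

\section{Functional spaces}\label{s:sp}

Until the end of Section~\ref{s:p1} we set $\si=\frac16$ and
\[
\rho(w)=1+\|w\|_{W^{\si,4}},\qquad F(w)=2w^3-6w\int w^2,\qquad \cn(w)=\p_xF(w).
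\]
The embeddings $H^\si\subset L^3$ and $W^{\si,4}\subset L^8$, with the fractional Leibniz rule, give
\begin{equation}\label{eq:F}
\|F(w)\|_1\lesssim\|w\|_{H^\si}^3,\qquad \|F(w)\|_{H^\si}\lesssim\rho(w)^3.
\end{equation}
We will work in $L^\infty_tH^\si\cap L^4_tW^{\si,4}$. An $L^4$ bound for $L^2$ solutions of mKdV is due to Molinet \cite{Mol}. We obtain the version needed here by one differentiation by parts, the technique of \cite{BIT,KO}.

\begin{lemma}\label{le:L4}
Let $T\le1$ and let $f\in C([0,T];L^2)$ be real. If $|(\cd f)_k(t)|\le\lan k\,\omega(t)$ for all $k$, then
\[
\|f\|_{L^4_{t,x}}^4\lesssim\|f\|_{L^\infty_tL^2}^4+\|f\|_{L^\infty_tL^2}^3\|\omega\|_{L^1_t}.
\]
\end{lemma}

\begin{proof}
It suffices to treat $P_Jf$. The resonant monomials of $\int f^4$ contribute at most $3\|f\|_2^4$. Write the sum of the others as $\cl P=\frac d{dt}P-dP[\cd f]$. Since $\lan k\lesssim\max|l_j|$,
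\[
|dP[h]|\lesssim\sup_k\frac{|h_k|}{\lan k}\sum_{k_1,k_2,k_3}\frac{|f_{k_1}f_{k_2}f_{k_3}|}{\lan{k_1+k_3}\lan{k_2+k_3}}
\le\sup_k\frac{|h_k|}{\lan k}\,\|f\|_2\|\ch f\|_{\ell^4}^2 .
\]
This also bounds $P=\frac14dP[f]$. Now integrate in time.
\end{proof}

Difference estimates will come from the following observation. Suppose a polynomial map $P$ into a normed space satisfies $\|P(w)\|\lesssim\rho(w)^j$ for \emph{complex} $w$ in every bounded subset of $H^\si$. Then on such sets, with $\rho=\rho(w)+\rho(w')$,
\begin{equation}\label{eq:lip}
\|P(w)-P(w')\|\lesssim\rho^j\|w-w'\|_{H^\si}+j\rho^{j-1}\|w-w'\|_{W^{\si,4}}.
\end{equation}
To see this, apply Cauchy's estimate along the line through $w$ and $w'$, on discs of radius $\min(\|w-w'\|_{H^\si}^{-1},\rho\|w-w'\|_{W^{\si,4}}^{-1})$. The second entry is omitted if $j=0$.

\section{Problem set-up}\label{s:set}

Our quadratic normal form is the Miura-Gardner transformation \cite{MGK}
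\begin{equation}\label{eq:miura}
u=w_x+w^2-\kappa^2=(\p_x+2\kappa)v+v^2,\qquad w=\kappa+v.
\end{equation}
For $\kappa\ge1$ we have $\|(\p_x+2\kappa)^{-1}f\|_2\lesssim\kappa^{-1/2}\|f\|_{\ell^\infty}$. Suppose that, for a small absolute constant $c$,
\begin{equation}\label{eq:small}
\|(\p_x+2\kappa)^{-1}u\|_2\le c\kappa^{1/2}.
\end{equation}
Then a contraction argument solves \eqref{eq:miura} with $\|v\|_2\sim\|(\p_x+2\kappa)^{-1}u\|_2$. A Neumann series gives $\|(\p_x+2w)^{-1}f\|_2\le2\|(\p_x+2\kappa)^{-1}f\|_2$. Since $(\p_x+2\kappa)^{-1}v^2\in\cf$, the map $u\mapsto w$ is bi-Lipschitz from $H^s$ to $H^{s+1}$ for $-1\le s<-\frac12$.

The condition $\int u=0$ means $\int w^2=\kappa^2$. For smooth functions one has
\[
\cd u-3(u^2)_x=(\p_x+2w)(\cd w-\cn(w)).
\]
Thus \eqref{eq:kdv} becomes
\begin{equation}\label{eq:w}
\cd w=\cn(w)+Mw+E,\qquad E=(\p_x+2w)^{-1}\big(M(v^2)-2vMv+\ce(t,u)\big).
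\end{equation}
The expression in parentheses has bounded Fourier coefficients. Hence $E\in L^2$, and then $(\p_x+2\kappa)E$ has bounded coefficients too. For fixed $\kappa$ this gives
\begin{equation}\label{eq:E}
\|E(w)\|_\cf\lesssim1,\qquad\|E(w)-E(w')\|_\cf\lesssim\|w-w'\|_{H^\si}.
\end{equation}
Note that $\cf\subset H^\si$.

\begin{definition}\label{def:sol}
A function $u\in C([-T,T];H^{-5/6})$ is a \emph{solution} of \eqref{eq:kdv} if $u(0)=u_0$ and, for all large $\kappa$, the function $w$ satisfies \eqref{eq:w} in the sense of distributions.
\end{definition}

This makes sense by \eqref{eq:F}, and it is the usual notion for smooth $u$. The next lemma combines the use of the Miura map for a priori bounds, as in \cite{BK}, with integration in $\kappa$, as in \cite{KVZ}.

\begin{lemma}\label{le:apriori}
Let $-1<s<0$. Consider smooth solutions of $\cd u=3(u^2)_x+Mu+e$ on $[-T,T]$ with $\|e(t)\|_2\le A$.
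\begin{enumerate}
\item There is $K_0$, depending only on $T$, $A$, $\|M\|$ and $\|u(0)\|_{H^{-1}}$, such that for $K\ge K_0$,
\[
\sum_k(K+|k|)^{2s}|u_k(t)|^2\lesssim\sum_k(K+|k|)^{2s}|u_k(0)|^2+A^2K^{2s}.
\]
If $A$ and $\|u(0)\|_{H^{-1}}$ are small, we may take $K_0=1$.
\item A family of such solutions is precompact in $C([-T,T];H^s)$ if each member takes a value in a fixed precompact subset of $H^s$.
\end{enumerate}
\end{lemma}

\begin{proof}
While \eqref{eq:small} holds, we have $\int v\,\cn(w)=0$ and $\|E\|_2\lesssim\kappa^{-1/2}\|v\|_2^2+A/\kappa$. Hence $\frac d{dt}\|v\|_2$ is $O(\|v\|_2+A/\kappa)$, uniformly in $\kappa$. By continuity in time,
\[
\|(\p_x+2\kappa)^{-1}u(t)\|_2\lesssim e^{CT}\big(\|(\p_x+2\kappa)^{-1}u(0)\|_2+A/\kappa\big)\qquad(\kappa\ge K_0).
\]
Square this and integrate against $\kappa^{2s+1}d\kappa$ over $[K,\infty)$ to get (1).

In (2), part (1) shows that the $H^s$ norms are bounded and the tails are uniformly small. For fixed $\kappa$ we have $\|F(w)\|_1\lesssim1+\|w\|_4^2$, so Lemma~\ref{le:L4} bounds $w$ in $L^4_{t,x}$. Each $\p_tw_k$ is then bounded in $L^2_t$. The Arzel\`a-Ascoli theorem gives compactness of $w$ in $C_tL^2$, hence of $u$ in $C_tH^{-1}$, hence in $C_tH^s$.
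\end{proof}

The cubic normal form for \eqref{eq:w} and the resonant term are
\[
T_k(w)=\sum_{\substack{k_1+k_2+k_3=k\\ l_1l_2\ne0}}\frac{w_{k_1}w_{k_2}w_{k_3}}{l_1l_2},\qquad \rr_k(w)=-6ik|w_k|^2w_k.
\]
Symmetrizing and using $l_1+l_2+l_3=2k$, we find
\begin{equation}\label{eq:LT}
\cl T=\rr-\cn.
\end{equation}
The resonant monomials of $T_k$ are $w_k|w_j|^2/(k^2-j^2)$.

\begin{lemma}\label{le:T}
We have $\|\underline T(f)\|_2\lesssim\|f\|_{\ell^4}^3$. The separated monomials of $T$ have coefficients $O(1/(k^*\lan{l_*}))$, and they define a bounded trilinear map from $L^2$ to $\cf$.
\end{lemma}

\begin{proof}
Let $\phi_k=(|f_k|+|f_{-k}|)^{3/2}$, so $\phi\in\ell^{8/3}$. Write each monomial as a product of the square roots of its three pairs of factors. H\"older's inequality gives
\[
\underline T(f)\lesssim\big((\ch\phi)^2\big)^{1/3}\big(\ch(\phi\,\ch\phi)\big)^{2/3}
\]
as sequences. Here $\ch\phi\in\ell^4$ and $\phi\,\ch\phi\in\ell^{8/5}$, which proves the first claim. The coefficient bound follows from Section~\ref{s:not}. The last claim follows by Cauchy-Schwarz in the pair of inputs whose sum has modulus $l_*$, and then in that sum.
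\end{proof}

\subsection{A cancellation structure}
We now construct the corrections to $|w_n|^2$. Write $\eta_n=(\ch w)_n$.

\begin{lemma}\label{le:I}
For $n\in\bz$ there are homogeneous polynomials $I_n^{(p)}$ of degree $p=2,4,\dots$ with the following properties.
\begin{enumerate}
\item $I_n^{(2)}=|w_n|^2$ and $I_n^{(4)}=w_{-n}T_n+w_nT_{-n}$.
\item $\cl I_n^{(p+2)}+dI_n^{(p)}[\cn]=0$.
\item $|dI_n^{(p)}[h]|\le C^p\eta_n^{p/2}\|w\|_2^{p/2-1}\big\|h_k/\lan{|k|-|n|}\big\|_{\ell^2_k}$.
\item The majorant of $(\p I_n^{(6)}/\p w_{-n})_{n\in\bz}$ is bounded from $\ell^4$ to $\ell^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mu$ lie on the circle $\Gamma_n=\{|\mu-n|=\frac14\}$. Consider
\[
r_x=i\mu r+w(1-r^2),\qquad \tilde r_x=-i\mu\tilde r+w(1-\tilde r^2).
\]
We have $\|(\p_x\mp i\mu)^{-1}f\|_{\ell^1}\lesssim(\ch f)_n\lesssim\|f\|_{\ell^4}$. So when $\eta_n\|w\|_2$ is small, contraction gives solutions of size $O(\eta_n)$ in $\ell^1$, holomorphic in $w$. Define
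\[
g=\frac r{1-r\tilde r},\quad \tilde g=\frac{\tilde r}{1-r\tilde r},\quad\gamma=\frac{2r\tilde r}{1-r\tilde r},\quad
\alpha=-i\int wr,\quad I_n=\frac1{2\pi i}\oint_{\Gamma_n}\alpha\,d\mu.
\]
A superscript $(p)$ denotes the Taylor term of degree $p$ in $w$. Differentiation gives the following identities (compare \cite{HKV}):
\begin{equation}\label{eq:g}
g_x=i\mu g+w(1+\gamma),\quad \tilde g_x=-i\mu\tilde g+w(1+\gamma),\quad\gamma_x=2w(g+\tilde g).
\end{equation}

The variation $r'=dr[h]$ solves $r'_x=(i\mu-2wr)r'+h(1-r^2)$, while $\tilde g_x+(i\mu-2wr)\tilde g=w$. Therefore $\int wr'=-\int\tilde g h(1-r^2)$, and
\[
d\alpha[h]=\int ah,\qquad a=i(\tilde g-g).
\]
With $b=g+\tilde g$, the identities \eqref{eq:g} read $a_x=\mu b$, $b_x=-\mu a+2w(1+\gamma)$ and $\gamma_x=2wb$. Hence $\int aw_x=-\frac\mu2\int\gamma_x=0$, and
\[
\int aw_{xxx}=\int a_{xx}w_x=\mu\int\gamma\,(w^2)_x=-2\mu\int bw^3=6\int aw^2w_x .
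\]
This proves (2).

We have $\|\gamma\|_{\ell^1}\lesssim\eta_n^2$. Cauchy's estimate under the scaling $w\mapsto\lambda w$ gives
\begin{equation}\label{eq:gamma}
\|\gamma^{(p)}\|_{\ell^1}\le C^p\eta_n^{p/2+1}\|w\|_2^{p/2-1}.
\end{equation}
Solving the first two equations of \eqref{eq:g} for $g$ and $\tilde g$ now gives (3).

For (4), expand $a^{(5)}$ by iterating the equations for $r$ and $\tilde r$. Each term has at least three factors $r^{(1)}$ or $\tilde r^{(1)}$. Each remaining factor $w$ is followed by an operator $(\p_x\mp i\mu)^{-1}$. So the majorant of $a^{(5)}$ is $O(\eta_n^3\|w\|_{\ell^4}^2)$ in $\ell^1$. Finally, $\|\eta\|_{\ell^6}\lesssim\|w\|_{\ell^4}$.

For (1), we compute $\alpha^{(2)}=\sum|w_k|^2/(\mu-k)$ and
\[
\alpha^{(4)}=\frac12\sum_{k_1+k_3=k_2+k_4}\frac{w_{k_1}w_{-k_2}w_{k_3}w_{-k_4}}{(\mu-k_1)(\mu-k_3)}\Big(\frac1{\mu-k_2}+\frac1{\mu-k_4}\Big).
\]
If $k_4\in\{k_1,k_3\}$, the rational function of $\mu$ is a derivative and has no residues. Otherwise it equals
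\begin{equation}\label{eq:pf}
\frac1{(k_4-k_1)(k_4-k_3)}\sum_{j=1}^4\frac{(-1)^j}{\mu-k_j}.
\end{equation}
Taking residues at $\mu=n$ gives (1).
\end{proof}

Since $\|\lan k^{-1}\lan{|k|-|n|}^{-1}\|_{\ell^2_k}\lesssim\lan n^{-1}$, part (3) implies
\begin{equation}\label{eq:IF}
|dI_n^{(p)}[h]|\le C^p\|w\|_2^{p-2}\,\eta_n\lan n^{-1}\|h\|_\cf .
\end{equation}

\section{Estimates}\label{s:est}

In this section $w\in C_tH^\si\cap L^4_tW^{\si,4}$ solves $\cd w=\cn(w)+Mw+E$. Constants depend on bounds for $\|w\|_{H^\si}$ and $\|E\|_\cf$. Every remainder below is a polynomial in $(w,E)$, and we estimate it for complex arguments. Thus \eqref{eq:lip} applies to it, with an additional term $\rho^j\|E-E'\|_\cf$.

To justify \eqref{eq:chain} for such $w$, apply it to $P_Jw$. By \eqref{eq:F}, $P_Jw$ solves the same equation up to an error tending to zero in $L^1_tH^{\si-1}$. The derivatives of the scalar polynomials we use are continuous on $H^{\si-1}$, by Lemma~\ref{le:I}(3) and \eqref{eq:KS} below. So we may pass to the limit.

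Fix a large dyadic number $N$ and put $\ve=N^{-\si}$, so that $N\ve^6=1$. Let $\Pi_i$ be the projection to $2^{-i}N\le|k|<2^{i+1}N$. Throughout this section $N\le n<2N$; negative $n$ are treated by symmetry. Note that $\eta_n\lesssim\ve$. Lemma~\ref{le:T} gives
\begin{equation}\label{eq:Tw}
\|\Pi_2T(w)\|_2\lesssim\ve^3+N^{-1/2}\lesssim\ve^3.
\end{equation}

\subsection{Normal form estimate}
Interactions with low frequencies make $\Pi_2\cn(w)$ as large as $N\ve$. We remove them by setting
\[
y=\Pi_2w+K,\qquad K=\Pi_2T(w)-\Pi_1T(\Pi_2w)-(\Pi_2-\Pi_1)T(\Pi_3w).
\]

\begin{lemma}\label{le:y}
We have $\|K\|_2\lesssim\ve/N$ and $\|K\|_4\lesssim\ve\rho/N$. Moreover,
\begin{equation}\label{eq:y}
\cd y=\Pi_1\cn(y)+(\Pi_2-\Pi_1)\cn(\Pi_3w)+G^N,\qquad \sum_NN^{2\si}\|G^N\|_2^2\lesssim\rho^6,
\end{equation}
and $\|\cd y\|_{\ell^4}\lesssim N\ve^3\rho^3$.
\end{lemma}

\begin{proof}
All monomials of $K$ are separated. Define
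\[
S(f,g,h)_k=\sum_{k_1+k_2+k_3=k}\frac{|f_{k_1}g_{k_2}h_{k_3}|}{\lan{k_1+k_2}}.
\]
This is bounded from $(H^\si)^3$ to $H^\si$, because $H^\si\cdot H^\si\subset H^{2\si-1/2}$ and $H^{2\si+1/2}\cdot H^\si\subset H^\si$. By Lemma~\ref{le:T}, with $h'=\lan{\p_x}^{-1}h$,
\begin{equation}\label{eq:KS}
N|K_k|\lesssim S(w,w,w)_k,\qquad |dK_k[h]|\lesssim S(h',w,w)_k+S(w,w,h')_k.
\end{equation}
This gives the $L^2$ bound.

For the $L^4$ bound, fix the two input frequencies whose sum $l$ has modulus $l_*$. As a function of the third input frequency, the coefficient is $O(1/(N\lan l))$ and is monotone on each of $O(1)$ intervals. It is therefore an $L^4$ multiplier of that size. If $|l|\le N/8$, the third frequency has modulus at least $N/8$, which yields a factor $\ve\rho$. Since $\sum_j|w_jw_{l-j}|\lesssim\lan l^{-\si}$,
\[
N\|K\|_4\lesssim\ve\rho\sum_l\lan l^{-1-\si}+\rho\sum_{|l|>N/8}\lan l^{-1-\si}\lesssim\ve\rho .
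\]

By \eqref{eq:LT}, the identity in \eqref{eq:y} holds with
\[
G^N=\Pi_2(Mw+E)+dK[\cd w]+\Pi_1\big(\cn(\Pi_2w)-\cn(y)\big).
\]
The first two terms are square summable as claimed, by \eqref{eq:KS} and \eqref{eq:F}. By Bernstein's inequality, the $L^2$ norm of the third is at most a constant times
\[
N\|K\|_4(\|y\|_8+\|K\|_8)^2\lesssim N^{1/4}\ve^3\rho^3=N^{-1/12}\ve\rho^3.
\]
The last assertion follows from \eqref{eq:y} and the Hausdorff-Young inequality, since $\|y\|_4+\|\Pi_3w\|_4\lesssim\ve\rho$.
\end{proof}

\subsection{Estimate of the amplitudes}
Define $J_k=|w_k+T_k(w)|^2$.

\begin{lemma}\label{le:J}
There are polynomials $A_n$ and $B_n$ such that
\[
\tfrac d{dt}(J_n+A_n)=2(\RE m_n)J_n+B_n,\qquad |A_n|\lesssim N^{-1},\quad|B_n|\lesssim N^{-1}\rho^3 .
\]
\end{lemma}

\begin{proof}
We first show that $I_n^{(p)}(w)=O(N^{-1})$ for each $p\ge6$. By Lemma~\ref{le:I}(3), removing $P_{N/2}w$ from $w$ changes $I_n^{(p)}$ by $O(N^{-1})$. What remains is $O(\ve^p)$. By Cauchy's estimate, $dI_n^{(p)}[Mw]=O(N^{-1})$ as well.

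Let $\mathcal I=\sum_{p\le24}I_n^{(p)}$. By Lemma~\ref{le:I}(1) and \eqref{eq:Tw}, $\mathcal I=J_n+O(N^{-1})$. By Lemma~\ref{le:I}(2),
\[
\tfrac d{dt}\mathcal I=dI_n^{(24)}[\cn]+d\mathcal I[E]+d\mathcal I[Mw].
\]
The first term is $O(N\ve^{12}\rho^3)=O(N^{-1}\rho^3)$, by Lemma~\ref{le:I}(3) and \eqref{eq:F}. The second is $O(N^{-1})$ by \eqref{eq:IF}. The third equals
\[
2(\RE m_n)J_n+U+O(N^{-1}),\qquad U=dI_n^{(4)}[Mw]-2(\RE m_n)I_n^{(4)}.
\]

The polynomial $U$ is obtained by multiplying the monomials of $I_n^{(4)}$ by bounded constants. Its separated monomials and its resonant monomials contribute $O(N^{-1})$. Let $U^*$ be the sum of the others. These involve only frequencies in the range of $\Pi_1$, so $U^*(w)=U^*(y)+O(N^{-1})$. They also satisfy $|l_1l_2l_3|\gtrsim N$. Hence $U^*=\cl W$ with
\[
\underline W\lesssim N^{-1}\big(|w_{-n}|\underline T_n+|w_n|\underline T_{-n}\big).
\]
Now $U^*(y)=\frac d{dt}W(y)-dW(y)[\cd y]$. Lemmas~\ref{le:T} and~\ref{le:y} give $W(y)=O(N^{-1})$ and $dW(y)[\cd y]=O(\ve^6\rho^3)$.
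\end{proof}

\subsection{Estimate of the phases}
After the cubic normal form, the quintic term to be removed is
\[
Q=dT[\cn]-d\rr[T].
\]
Its resonance function can be small or zero. An additional invariant forces the corresponding coefficients to be small too. This principle goes back to Zakharov and Schulman \cite{ZS}, and the next lemma is a quantitative form of it.

\begin{lemma}\label{le:Z}
For $y$ in the range of $\Pi_2$, there are a quintic polynomial $Z=\Pi_0Z$ and bilinear forms $q_n$ with real coefficients such that
\[
(\cl Z)_n=-Q_n+iq_n\big((|y_j|^2)_j,(|y_j|^2)_j\big)\,y_n,
\]
\[
\|dZ[h]\|_2\lesssim\|y\|_2^4\|h\|_{\ell^4},\qquad|q_n(f,g)|\lesssim N\|\Pi_2f\|_{\ell^4}\|\Pi_2g\|_{\ell^4}.
\]
\end{lemma}

\begin{proof}
\emph{Monomials without $y_n$.} Let $\tilde I=I_n^{(6)}-T_nT_{-n}$. Lemma~\ref{le:I} and \eqref{eq:LT} give
\[
-\cl\tilde I=y_{-n}\,dT_n[\cn]+y_n\,dT_{-n}[\cn]+T_{-n}\rr_n+T_n\rr_{-n}.
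\]
Set $y_n=0$, keeping $y_{-n}$ free. Then $\rr_{\pm n}$ and $d\rr_n[T]$ vanish, so the right side becomes $y_{-n}Q_n$. Let $Z'_n$ be the sum of those monomials of $\tilde I$ that contain $y_{-n}$ but not $y_n$, divided by $y_{-n}$. Since $\cl$ acts diagonally on monomials, $(\cl Z')_n=-Q_n|_{y_n=0}$. The majorant of $Z_n'$ is at most that of $\p\tilde I/\p y_{-n}$. By Lemmas~\ref{le:T} and~\ref{le:I}(4), $\underline{Z'}$ is bounded from $\ell^4$ to $\ell^2$.

\emph{Nonresonant monomials with $y_n$.} The rest of $Q_n$ is $y_n$ times a quartic polynomial of total frequency zero, with imaginary coefficients of size $O(N)$. In a nonresonant monomial of this polynomial, $\max|l_j|\sim N$. So division by $3l_1l_2l_3$ leaves a coefficient $O(\sum_{i<j}|l_il_j|^{-1})$. By Lemma~\ref{le:T}, the resulting quadrilinear form is bounded on $\ell^4\times(\ell^2)^3$, with the arguments in any order. This defines $Z''$, and we set $Z=Z'+Z''$.

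\emph{Resonant monomials with $y_n$.} These are multiples of $y_n|y_j|^2|y_{j'}|^2$, and they define $q_n$. Consider those coming from $dT[\cn-\rr]$. The three inputs of $\cn-\rr$ contain no cancelling pair, so the two other inputs of $T$ are $\pm j$ and $\pm j'$. Their contribution to $q_n(f,g)$ is thus bounded by finitely many sums
\[
N\sum_{l_1l_2\ne0}\frac{|f_{\pm k_i}\,g_{\pm k_{i'}}|}{|l_1l_2|},\qquad i\ne i',\quad k_1+k_2+k_3=n.
\]
H\"older's inequality bounds each sum as claimed. The other resonant monomials come from the resonant part of $T$. They are $y_n|y_j|^4$ and $y_n|y_j|^2|y_n|^2$, with coefficients $O(1/\lan{|j|-n})$, and they obey the same bound.
\end{proof}

Now define, with $J=(J_k)$,
\[
z^N=\Pi_0\big(y+T(y)+Z(y)\big),\qquad\Theta_n=-6nJ_n+q_n(J,J).
\]
For real $w$ the number $\Theta_n$ is real.

\begin{lemma}\label{le:z}
We have $\|z^N-\Pi_0w\|_2\lesssim\ve^3$ and
\[
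\p_tz^N_n=i(n^3+\Theta_n)z^N_n+R^N_n,\qquad\sum_NN^{2\si}\|R^N\|_2^2\lesssim\rho^6.
\]
\end{lemma}

\begin{proof}
The first bound is immediate. By \eqref{eq:LT}, \eqref{eq:y} and Lemma~\ref{le:Z}, $(\cd z^N)_n$ is the $n$-th coefficient of
\begin{equation}\label{eq:Dz}
\rr(y)+d\rr[T]+iq_n(|y_j|^2,|y_j|^2)\,y+G^N+dT[\cd y-\cn(y)]+dZ[\cd y],
\end{equation}
where all polynomials are evaluated at $y$. Errors of size $O(\rho^3\|y\|_2)$ in $L^2$ are acceptable, because $\sum_NN^{2\si}\|y\|_2^2\lesssim1$.

The last term is $O(\|y\|_2^4N\ve^3\rho^3)$, which is acceptable. Next write $\cd y-\cn(y)=G^N+h$. Then $\Pi_1h=0$, the frequencies of $h$ are $O(N)$, and $\|h\|_2\lesssim N^{5/4}\ve^3\rho^3$ by Bernstein's inequality. Only separated interactions occur in $\Pi_0dT[h]$. Hence
\[
\|\Pi_0dT[h]\|_2\lesssim N^{-1}(\log N)\,\ve^2\|h\|_2\lesssim N^{-1/3}\ve\rho^3 .
\]
Also $\|dT[G^N]\|_2\lesssim\|G^N\|_2$.

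It remains to compare the first three terms of \eqref{eq:Dz} with $i\Theta_nz_n^N$. Put $y'=y+T(y)$. Then $\rr(y)+d\rr[T]=\rr(y')+O(N\|y\|_2^7)$. By the definition of $K$,
\[
y'_n-w_n-T_n(w)=T_n(y)-T_n(\Pi_2w)=O(N^{-1}),
\]
so $|y'_n|^2=J_n+O(N^{-1})$. By \eqref{eq:Tw}, the sequence $|y_j|^2-J_j$ is $O(\ve^4)$ in $\ell^4$ on the range of $\Pi_2$. Hence $q_n(|y_j|^2,|y_j|^2)=q_n(J,J)+O(N\ve^6)$.

So the three terms equal $-6inJ_ny'_n+iq_n(J,J)y_n$ up to an acceptable error. Replacing $y'_n$ and $y_n$ by $z_n^N$ costs $O(N\ve^2\|y\|_2^5+N\ve^4\|y\|_2^3)$, which is acceptable.
\end{proof}

\section{Proof of Theorem~\ref{th:1}}\label{s:p1}

\emph{Uniqueness.} Let $w,w'\in C([0,T];H^\si)$ solve \eqref{eq:w} with the same data, where $T\le1$. By \eqref{eq:F} and Lemma~\ref{le:L4}, both lie in $L^4_{t,x}$. Each cubic monomial of $F(w)_k$ has an input of modulus at least $|k|/3$, so
\[
\lan k^\si|F(w)_k|\lesssim\|w\|_{H^\si}\|w\|_4^2.
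\]
A second application of Lemma~\ref{le:L4} shows that $\rho=\rho(w)+\rho(w')$ lies in $L^4_t$.

Write $\delta P=P(w)-P(w')$ and $D=\|\delta w\|_{L^\infty_tH^\si}$. The same argument gives $\lan k^\si|\delta F_k|\lesssim\rho^2D$. Hence, by Lemma~\ref{le:L4} and \eqref{eq:E},
\[
\|\delta w\|_{L^4_tW^{\si,4}}\lesssim D .
\]
By \eqref{eq:lip}, every remainder $P$ of size $O(\rho^3)$ therefore satisfies
\begin{equation}\label{eq:diff}
\int_0^T\|\delta P\|\,dt\lesssim\int_0^T\big(\rho^3D+\rho^2\|\delta w\|_{W^{\si,4}}\big)dt\lesssim T^{1/4}D.
\end{equation}

Lemma~\ref{le:J}, \eqref{eq:lip} and Gronwall's inequality give $|\delta J_n|\lesssim D/|n|$ for large $|n|$. By Lemma~\ref{le:Z},
\[
|\delta\Theta_n|\lesssim D+N\ve^2\cdot N^{-3/4}D\lesssim D.
\]

Let $z=P_{N_0-1}w+\sum_{N\ge N_0}z^N$. Since $\|z-w\|_{H^\si}\lesssim N_0^{-2\si}$, we can fix $N_0$ so that $\|\delta w\|_{H^\si}\le2\|\delta z\|_{H^\si}$. Set $\Theta_k=0$ for $|k|<N_0$. Then $\p_tz_k=i(k^3+\Theta_k)z_k+R_k$ for all $k$, with $\|R\|_{H^\si}\lesssim\rho^3$. Because $\Theta_k$ is real,
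\[
|\delta z_k(t)|\le\int_0^t\big(|\delta\Theta_k|\,|z_k|+|\delta R_k|\big)dt'.
\]
Together with \eqref{eq:diff}, this gives $D\lesssim T^{1/4}D$. So $D=0$ for small $T$. Iteration, forward and backward in time, proves uniqueness on every interval.

\emph{Existence and continuity.} Replace $u_0$ and $\ce$ by $P_Ju_0$ and $P_J\ce$. The terms $Mu+P_J\ce$ are Lipschitz on every $H^k$, $k\ge0$, and the $L^2$ norm grows at most exponentially. So Bourgain's argument \cite{Bour} gives global smooth solutions. By Lemma~\ref{le:apriori} they are precompact in $C([-T,T];H^s)$. By \eqref{eq:F} and \eqref{eq:E}, every limit is a solution. By uniqueness the whole sequence converges.

If a sequence of data converges in $H^s$, the smooth approximations of all the corresponding solutions form a precompact family. Hence so do these solutions. Their only possible limit is the solution with the limiting datum. \qed

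\section{Proof of Theorem~\ref{th:2}}\label{s:p2}

From now on $\si=s+1$, and we define $\beta$ by $1-6\si=2\beta$. Thus $0<\beta\le\frac1{200}$. All functions $w$ will have $H^\si$ norm $O(\kappa)$, where $\kappa$ is now a small fixed constant. In particular $I_n=\sum_pI_n^{(p)}$ converges for every $n$.

\subsection{Exact coordinates for the unperturbed flow}
The equation for $r$ in Lemma~\ref{le:I} is the Riccati equation of the Zakharov-Shabat system with both entries equal to $w$, and $\mu-2\alpha$ is its quasi-momentum. So $I_n$ is the $n$-th action of \cite{GK}, rescaled to period $2\pi$; see \cite[Section~3]{KM}. Varying the two entries separately in the computation of $d\alpha$ shows that the Hamiltonian vector field of $\sum\theta_nI_n$ is
\[
V_\theta=\sum_{n\in\bz}\frac{\theta_n}{2\pi i}\oint_{\Gamma_n}g\,d\mu .
\]
We only use real odd sequences $\theta$, for which $V_\theta$ preserves real functions. We need the following results.
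\begin{itemize}
\item[(B1)] (\cite{GK}; \cite[Theorem~1.2]{KM}.) There is a canonical real analytic diffeomorphism $\Phi:L^2(\bt;\mathbb C)\to\ell^2$ with $|\Phi_n|^2=I_n$ and $\sum I_n=\|w\|_2^2$. The flow of $V_\theta$ rotates $\Phi_n$ with frequency $\theta_n$. For smooth real data, the flow of $\cd w=\cn(w)$ rotates $\Phi_n$ with frequency $n^3+\nu_n(I)$. Here $\nu_n=\p H^\star/\p I_n$, where $H^\star$ is the renormalized mKdV Hamiltonian.
\item[(B2)] (\cite[Theorem~1.3]{KM}.) The map $w\mapsto(\nu_n/\lan n)_n$ is real analytic from $L^2(\bt;\mathbb C)$ to $\ell^r$ for every $r>1$.
\end{itemize}
Complex conjugation exchanges $I_n$ with $I_{-n}$ and changes the sign of $H^\star$. So for real $w$, the sequence $I$ is even and $\nu$ is odd.

By rotation invariance, $(\nu_n/\lan n)$ is a bounded holomorphic function of $I$ on a ball in $\ell^1$, with values in $\ell^{4/3}$. Thus $|\p_l\nu_n|\lesssim\lan n$. The symmetry $\p_l\nu_n=\p_n\nu_l$ also gives $\|\p_l\nu_n/\lan l\|_{\ell^{4/3}_l}\lesssim1$. Therefore, for every $L$,
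\begin{equation}\label{eq:nu}
|\nu_n(I)-\nu_n(I')|\lesssim\|\lan l(I_l-I_l')\|_{\ell^4(|l|\le L)}+\lan n\sum_{|l|>L}|I_l-I'_l|.
\end{equation}

For $N\ge1$ let $\varpi_k=\min(\lan k,N)^\si$ and $\|f\|_{X^p}=\|\varpi_k^pf_k\|_{\ell^2}$. Uniformly in $N$ we have $\cf\subset X^3$, and
\begin{equation}\label{eq:H}
\|\varpi^p\ch f\|_{\ell^{q'}}\lesssim\|\varpi^pf\|_{\ell^q}\qquad\text{if }1<q<q'\le\infty,\quad p\si<1-\tfrac1q.
\end{equation}
To prove \eqref{eq:H}, use Young's inequality for the terms of $(\ch f)_n$ with $|k|\ge|n|/2$. By H\"older's inequality, the other terms contribute $O(\lan n^{-1/q}\varpi_n^{-p})$. In particular, $\varpi\eta\in\ell^3$ when $w\in X^1$.

\begin{lemma}\label{le:coord}
There is a holomorphic map $w\mapsto z$ on a small ball of $X^1$, independent of $N$, with the following properties uniformly in $N$.
\begin{enumerate}
\item $\|z-w\|_{X^3}\lesssim\|w\|_{X^1}^3$ and $|z_k-w_k-T_k(w)|\lesssim\varpi_k^{-4}$.
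\item If $w$ is real and smooth and $\cd w=\cn(w)+f$, then $\p_tz_k=i(k^3+\nu_k)z_k+dz_k[f]$.
\item For real $w$ and $n\ne0$, we have $I_n=(1+O(\kappa))|z_n|^2$. On even sequences $I$, the Taylor series of $\nu_n$ begins with $-6nI_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:g}, $g-g^{(1)}=(\p_x-i\mu)^{-1}(w\gamma)$, and $\|\gamma_x\|_2\lesssim\eta_n$ on $\Gamma_n$. Splitting $w$ at frequency $|k|/2$ and using \eqref{eq:gamma}, we get
\begin{equation}\label{eq:wg}
|(w\gamma)_k|\lesssim\frac{\eta_n^2}{\varpi_k}+\frac{\eta_n}{\lan k},\qquad
|(w(\gamma-\gamma^{(2)}))_k|\lesssim\frac{\eta_n^3}{\varpi_k}+\frac{\eta_n}{\lan k}.
\end{equation}
Let $|\theta_n|\le\pi$. By \eqref{eq:H}, $V_\theta-i\theta w$ is bounded in $X^3$. The $k$-th coefficient of its part of degree at least five is $O(\varpi_k^{-4})$. By \eqref{eq:pf}, its cubic part is $i\theta T-dT[i\theta w]$.

Lemma~\ref{le:T} shows that $T$ maps $X^1$ to $X^3$, and that $|dT_k[h]|\lesssim\varpi_k^{-4}\|h\|_{X^3}$. So along the flow of $V_\theta$, the derivative of $w_k+T_k$ is $i\theta_k(w_k+T_k)+O(\varpi_k^{-4})$.

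Let $\varphi^\theta$ be the time-one map of $V_\theta$. By (B1) these maps form a torus action, which we linearize by Bochner's averaging \cite{Boch}:
\[
z_k(w)=\int e^{-i\theta_k}\big(\varphi^\theta w+T(\varphi^\theta w)\big)_k\,d\theta .
\]
Here the $\theta_n$, $n\ge1$, are independent and uniformly distributed in $[-\pi,\pi]$. The preceding estimates give (1). By construction $z(\varphi^\theta w)=e^{i\theta}z(w)$, which gives (2).

For (3), let $\theta_{\pm n}=\pm1$ with all other entries zero. Then $\|d\Phi[V_\theta]\|_{\ell^2}^2=2I_n$ and $\|dz[V_\theta]\|_2^2=2|z_n|^2$. Both $d\Phi$ and $dz$ are within $O(\kappa)$ of isometries, which proves the first claim. The second follows by comparing the resonant cubic terms in (2).
\end{proof}

\subsection{Reduction to a pendulum}
For $j\ge j_0$, with $j_0$ large, and for any fixed $0<\sm\le1$, set
\[
N_j=2^{j!},\qquad\ve_j=2^{-j}N_j^{-\si},\qquad\Lambda_j=(\sm N_j\ve_j^6)^{1/2},\qquad\tau_j=N_j^{-\beta/2}.
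\]
Let $m_{\pm N_j}=\mp i\sm$, and let $m_k=0$ for all other $k$.

The \emph{$j$-th block} consists of the frequencies $\pm(N_j+c)$ with $c\in\{\pm1,\pm2\}$. This resonant set was used by Gr\'ebert and Thomann \cite{GT} for the quintic Schr\"odinger equation. For $J\ge j_0$ and $\lambda_j\in[\frac12,2]$, take
\[
w(0)=\kappa+2\sum_{j=j_0}^J\ve_j\Big(\lambda_j\cos(N_j+2)x+\sum_{c=-2,-1,1}\cos(N_j+c)x\Big),
\]
and $u=w_x+w^2-\int w^2$. These data $u(0)$ form a small precompact subset of $H^s$.

We consider smooth solutions of $\cd u=3(u^2)_x+Mu+e$ on $[0,1]$ with such data and with $\|e(t)\|_2\le2^{-j_0}$. By Lemma~\ref{le:apriori}, $u(t)$ is $O(2^{-j_0})$ in $H^s$. The map $w\mapsto w_x+w^2$ is a local diffeomorphism from $H^\si$ to $H^s$ near the constant $\kappa$. So $w(t)$ is defined, stays close to $\kappa$ in $H^\si$, and solves \eqref{eq:w} with $\ce=e$ and $\|E\|_\cf\lesssim1$.

Fix $j\le J$ and drop it from $N$, $\ve$, $\Lambda$, $\tau$. We write $A\lessapprox B$ for $A\le N^{o(1)}B$, where $o(1)\to0$ as $j\to\infty$, uniformly in $J$ and $\lambda$. Thus $2^j+N_{j-1}\lessapprox1$ and $\Lambda=N^{\beta+o(1)}$. Let $f^\flat$ be the part of $f$ in the $j$-th block, and put
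\[
\|f\|_*=\ve^{-1}\|f^\flat\|_2+\|f-f^\flat\|_{X^3},\qquad\|f\|_\sharp=\|\lan lf_l\|_{\ell^4(0\le l\le N_{j+1}/2)}.
\]

By Lemma~\ref{le:coord},
\begin{equation}\label{eq:zz}
\p_tz_k=(ik^3+i\nu_k+m_k)z_k+R_k,\qquad\|R\|_{X^3}\lesssim1,
\end{equation}
where $R=dz[Mw+E]-Mz$. Hence $|z_k(t)|-|w_k(0)|$ is bounded in $X^3$. On $[0,1]$ we therefore have $|z_k|\sim\ve$ in the $j$-th block, and $\|z\|_*\lessapprox1$.

Put $\zeta_c=z_{N+c}$ and $\bar\zeta_c=z_{-N-c}$. Let $(\sa_{-2},\sa_{-1},\sa_1,\sa_2)=(1,-2,2,-1)$, with $\sa_c=0$ for all other $c$. Define
\[
\xi=\zeta_{-2}\bar\zeta_{-1}^2\zeta_1^2\bar\zeta_2,\qquad\phi=\phi_j=\arg\xi,\qquad\Delta(I)=-12+\sum_c\sa_c\nu_{N+c}(I).
\]
We take the continuous branch of $\phi$ with $\phi(0)=o(1)$. Since $\sum\sa_c(N+c)^3=-12$,
\begin{equation}\label{eq:phi}
\p_t\phi=\Delta(I)+\IM\sum_c\sa_cR_{N+c}/\zeta_c .
\end{equation}
Suppose we add $q\sa_c/N$ to $I_{\pm(N+c)}$ for each $c$. By Lemma~\ref{le:coord}(3) and analyticity,
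\begin{equation}\label{eq:twist}
\p_q\Delta=-60+O(\kappa)+o(1).
\end{equation}

\begin{lemma}\label{le:avg}
For $0\le l\le N_{j+1}/2$,
\[
\p_t(I_l+A_l)=-4\sm\,\sa_{l-N}\IM\xi+B_l,\qquad\|A\|_\sharp+\|B\|_\sharp\lessapprox1.
\]
Here $A$ is a function of $z$, and so are $B$ and $R$ when $e=0$. On the states considered, these functions are Lipschitz with respect to $\|\cdot\|_*$, with constants $\lessapprox1$.
\end{lemma}

\begin{proof}
We prove the bounds for complex $z$ in a ball of fixed small radius, in the norm $\|\cdot\|_*$, about each state. The Lipschitz bounds then follow from Cauchy's estimate. On such a ball, $\|w-z^\flat\|_{X^3}\lessapprox1$.

We have $\p_tI_l=dI_l[E]+dI_l[Mw]$. The first term is acceptable by \eqref{eq:IF}, since $\eta\in\ell^4$. By Lemma~\ref{le:I}(3), the modes $\pm N_i$ of $Mw$ contribute $O(\eta_l|w_{\pm N_i}|/\lan{l-N_i})$. The sum over $i\ne j$ is acceptable, and so is the term $i=j$ unless $N/2\le l\le2N$.

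Now let $N/2\le l\le2N$. We have $dI_l^{(2)}[Mw]=0$. By \eqref{eq:H}, $\eta_l\lesssim N^{-\si}$ and $(\ch(w-z^\flat))_l\lessapprox N^{-3\si}$. Arguing as for \eqref{eq:wg}, we find on $\Gamma_l$ that
\[
(w\gamma)_{\pm N}=\big(z^\flat\gamma^{(2)}(z^\flat)\big)_{\pm N}+O(N^{-4\si+o(1)}).
\]
Lemma~\ref{le:coord}(1) gives $w_N=\zeta_0-\mathcal T+O(N^{-4\si+o(1)})$, and likewise for $w_{-N}$, where
\[
\mathcal T=\sum_{a,b,a+b\in\{\pm1,\pm2\}}\frac{\zeta_a\zeta_b\bar\zeta_{a+b}}{ab}
=\zeta_1^2\bar\zeta_2+\zeta_{-1}^2\bar\zeta_{-2}-\zeta_2\zeta_{-1}\bar\zeta_1-\zeta_{-2}\zeta_1\bar\zeta_{-1}.
\]

Let $D_c=\zeta_c\p_{\zeta_c}-\bar\zeta_c\p_{\bar\zeta_c}$. By \eqref{eq:pf}, and up to $O(N^{-1})$, the derivative $\p I^{(4)}_{N+c}/\p w_{-N}$ at $z^\flat$ equals $\mathcal T$ if $c=0$, and $-D_c\mathcal T$ if $c=\pm1,\pm2$. It vanishes for the other $c$ in our range. So the modes $\pm N$ contribute
\[
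i\sm D_c\big[(\zeta_0-\mathcal T)(\bar\zeta_0-\bar{\mathcal T})\big]+O\big(N^{-7\si+o(1)}/\lan c\big)
\]
to $\p_tI_{N+c}$. The error is acceptable because $7\si>1$.

The monomial $\zeta_a\zeta_b\bar\zeta_{a+b}$ rotates with frequency $N^3-6Nab+O(\kappa N)$, and $\zeta_0$ rotates with frequency $N^3+O(\kappa N)$. Here $ab$ is $1$ or $-2$. So the slowly rotating terms in the bracket are functions of the $|\zeta_c|^2$, which $D_c$ annihilates, together with $2(\xi+\bar\xi)$. The latter gives the main term.

Every other monomial $P$ satisfies $\p_tP=i\Omega P+dP[R]$, where $|\Omega|\ge N$. We have $|P|+|dP[R]|\lessapprox N^{-6\si}$. Since $\Omega$ depends only on $I$, we also have $|\p_t\Omega|=|d\Omega[Mw+E]|\lesssim N$. Hence
\[
P=\p_t\frac P{i\Omega}+O(N^{-1-6\si+o(1)}),
\]
and $P$ is absorbed in $A$ and $B$.
\end{proof}

Set $q(t)=-4\sm N\int_0^t\IM\xi$. Let $\mathsf p(t)$ be the value of $\Delta$ at the actions $I(0)$ shifted by $q(t)\sa/N$. Note that $\sum_{|l|>L}I_l\lesssim L^{-2\si}$. So Lemma~\ref{le:avg} and \eqref{eq:nu}, \eqref{eq:phi}, \eqref{eq:twist} give, on $[0,1]$,
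\begin{equation}\label{eq:pend}
|\p_t\phi-\mathsf p|\lessapprox1,\qquad\p_t\mathsf p=h(t)\Lambda^2\sin\phi,\qquad 0<h\sim1 .
\end{equation}
This is a pendulum with its unstable equilibrium at $\phi=0$.

\begin{lemma}\label{le:shoot}
For each $J$ one can choose $(\lambda_j)$ so that the solution with $e=0$ satisfies $|\phi_j|<1$ on $[0,\tau_j]$ for all $j_0\le j\le J$. For these data and every source $e$ as above, $|\p_t\phi_j|\lessapprox\Lambda_j^2$ on $[0,1]$.
\end{lemma}

\begin{proof}
Suppose $\phi$ first reaches $1$ at time $t_1$. Let $t_0<t_1$ be the last time at which $\phi=\frac12$. Then $\mathsf p(t_0)\ge-N^{o(1)}$, and $\mathsf p$ increases on $[t_0,t_1]$. So
\[
\mathsf p(t_1)+N^{o(1)}\gtrsim\max\big(\Lambda^2(t_1-t_0),(t_1-t_0)^{-1}\big)\ge\Lambda .
\]
Thus the crossing is transversal, and the same holds at $-1$. Let $f_j(\lambda)$ be the value of $\phi_j$ at its first exit from $(-1,1)$, or at $\tau_j$ if that comes first. By transversality, $f_j$ is continuous.

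We next compute $\mathsf p(0)$. The actions with $|l|>N^{1/2}$ outside the $j$-th block have sum $\lessapprox N^{-3\si}$. Apply \eqref{eq:nu} with $L=N^{1/2}$. It shows that discarding all actions outside this block changes $\Delta$ by $o(N\ve^2)$. By Lemma~\ref{le:coord}(3),
\[
\mathsf p(0)=6N\ve^2\big(\lambda_j^2-1+O(\kappa)+o(1)\big).
\]
Since $N\ve^2\gg\Lambda^2$, \eqref{eq:pend} gives $f_j=1$ if $\lambda_j=2$, and $f_j=-1$ if $\lambda_j=\frac12$. By the Poincar\'e-Miranda theorem, the $f_j$ have a common zero. This proves the first claim.

At this zero we must have $|\mathsf p(0)|\lesssim\Lambda^2$, since otherwise $\phi$ would exit before $\tau$. The second claim now follows from \eqref{eq:pend}.
\end{proof}

\subsection{Amplification}
Let $\ell_j=N_{j+1}^{-3\beta}$ and $\varrho=N_{j+1}^{-4\beta}$. Fix a continuous function $\psi\ge0$ supported in $[0,\ell_j]$, with integral $\varrho$ and $\psi\lesssim N_{j+1}^{-\beta}$. A \emph{kick} on the $j$-th block at time $t_0$ is the source
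\[
e_j=\psi(t-t_0)\,\p_xf,\qquad f=2\ve^2\RE\sum_c\sa_c\frac{\zeta_c^\circ}{|\zeta_c^\circ|^2}e^{i(N+c)x}.
\]
Here $\zeta_c^\circ$ lies within $\ve/N$ of $\zeta_c(t_0)$, and it is chosen from a finite set depending only on $j$. For every $k$,
\begin{equation}\label{eq:kick}
\sum_j2^j\sup_t\|e_j(t)\|_{H^k}\lesssim\sum_j2^jN_j^{k+1}N_{j+1}^{-\beta}<\infty.
\end{equation}

\begin{lemma}\label{le:amp}
Take a solution on $[0,t_0]$, with $t_0\le\tau_j/4$. Continue it once without a source, and once with a kick on the $j$-th block at $t_0$. At least one of the two continuations satisfies $\cos\phi_j\le\cos\frac32$ at some time in $[t_0+\ell_j,\tau_j]$.
\end{lemma}

\begin{proof}
Suppose not. Let $\delta$ denote the kicked value minus the unkicked value, and let $t_1=t_0+\ell_j$.

\emph{Step 1: the difference equations.} The kick adds $\psi\tilde f$ to \eqref{eq:w}, where $\tilde f=(\p_x+2w)^{-1}\p_xf$ satisfies $\|\tilde f-f\|_\cf\lesssim\ve$. During the kick, $\zeta_c$ changes by $O(N^3\ell_j)\le\ve/N$. So Lemmas~\ref{le:I}(3) and~\ref{le:coord}(1) give
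\[
\|dz[\tilde f]\|_*\lessapprox1,\qquad\|dI_l[\tilde f]-2\ve^2\sa_{l-N}\|_\sharp\lessapprox N^{1-3\si}.
\]
Define
\[
q(t)=N\int_{t_0}^t\big(2\ve^2\psi(t'-t_0)-4\sm\,\delta\IM\xi\big)dt',\qquad D(t)=N^{1-3\si}\varrho+\sup_{[t_0,t]}\|\delta z\|_* .
\]
By Lemma~\ref{le:avg}, $\|\delta I_l-q\sa_{l-N}/N\|_\sharp\lessapprox D$.

We treat very high frequencies by their size alone. The modes $|k|>N_{j+1}^\si$ contribute at most $N^{3\si}N_{j+1}^{-\si^2}\le\varrho$ to $\|\delta z\|_*$, because $\si^2>\frac1{40}>4\beta$. For the remaining $k$, the last term of \eqref{eq:nu} with $L=N_{j+1}/2$ is $O(N_{j+1}^{-\si})\le\varrho$. Hence $|\delta\nu_k|\lessapprox|q|+D$ for these $k$.

Now apply Gronwall's inequality to \eqref{eq:zz}, using $\tau N^{o(1)}\ll1$. This gives
\begin{equation}\label{eq:D}
D(t)\lessapprox N^{1-3\si}\varrho+\int_{t_0}^t|q|.
\end{equation}
The frequencies $\nu_k$ do not affect $|\zeta_c|$. So \eqref{eq:zz} also gives $\big|\delta|\xi|\big|\lessapprox\ve^6N^{-2\si}D$.

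On the kick interval we have $|\delta\IM\xi|\lesssim\ve^6D$, and $\ell_j\le N^{-10}$. Hence $q(t_1)=(2+o(1))N\ve^2\varrho$ and $D(t_1)\lessapprox N^{1-3\si}\varrho$.

\emph{Step 2: exponential growth.} For $t\ge t_1$ put
\[
X=\delta\phi,\qquad Y=-q/\Lambda,\qquad W=|Y(t_1)|+\Lambda\int_{t_1}^t|Y|.
\]
Since $\beta<\si$, we have $|X(t_1)|\lesssim D(t_1)=o(|Y(t_1)|)$. By \eqref{eq:D}, $D\lessapprox W$.

By assumption, both angles stay in the same translate of $(-\frac32,\frac32)$ by a multiple of $2\pi$. So $\delta\sin\phi$ is $X$ times a positive factor of size $1$. Let a prime denote $\Lambda^{-1}\p_t$. Then \eqref{eq:nu}, \eqref{eq:phi} and \eqref{eq:twist} yield
\[
X'=h_1Y+o(W),\qquad Y'=h_2X+o(W),\qquad W'=|Y|,\qquad 0<h_1,h_2\sim1.
\]

Let $\mathcal Q=XY+c_0(2Y^2-W^2)$, where $c_0$ is a small absolute constant. Then $\mathcal Q(t_1)\gtrsim Y(t_1)^2\ge N_{j+1}^{-1}$. As long as $\mathcal Q\ge0$, we have $c_0W^2\le X^2+Y^2$. Therefore
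\[
\mathcal Q'\ge\big(\min(h_1,h_2)-O(c_0^{1/2})-o(1)\big)(X^2+Y^2)\gtrsim\mathcal Q .
\]
It follows that $\mathcal Q(\tau)\gtrsim N_{j+1}^{-1}e^{c\Lambda\tau}$. Here $\Lambda\tau=N^{\beta/2+o(1)}$ and $N_{j+1}=N^{j+1}$. This contradicts the bound $\mathcal Q\lesssim X^2+Y^2\lesssim\Lambda^2$.
\end{proof}

\subsection{Conclusion}
For each $J$, let $u^J$ be the solution given by Lemma~\ref{le:shoot}. We build a second solution $\tilde u^J$ with the same data, by descending induction on $j$.

Apply Lemma~\ref{le:amp} to the $J$-th block at time $0$, and keep a continuation for which its conclusion holds. Suppose the conclusion for block $j+1$ holds at time $t^*\le\tau_{j+1}$. Let $t_0$ be the first multiple of $\ell_j$ after $t^*$. Apply Lemma~\ref{le:amp} to block $j$ at $t_0$, and again keep a continuation for which the conclusion holds.

The source of $\tilde u^J$ is $\sum_je_j^J$. Each $e_j^J$ is either zero or a kick, supported in an interval $\mathcal O_j^J=[t_0,t_0+\ell_j]\subset[0,2\tau_{j+1}]$. For fixed $j$ there are only finitely many possible pairs $(e_j^J,\mathcal O_j^J)$.

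Let $j<J$. By Lemma~\ref{le:shoot}, the angle $\phi_{j+1}$ of either solution changes by $o(1)$ during $[t^*,t^*+2\ell_j]$. So on $\mathcal O_j^J$ the two angles differ by at least $\frac13$ modulo $2\pi$. The map $u\mapsto z$ is Lipschitz from $H^s$ to $X^1$. Hence, with $c_1>0$ independent of $j$ and $J$,
\begin{equation}\label{eq:sep}
\|u^J(t)-\tilde u^J(t)\|_{H^s}\ge c_12^{-j}\qquad\text{for }t\in\mathcal O_j^J.
\end{equation}

By Lemma~\ref{le:apriori} and a diagonal argument, we pass to a subsequence with two properties. First, $u^J\to u$ and $\tilde u^J\to\tilde u$ in $C([0,1];H^s)$. Second, for each $j$, the pair $(e_j^J,\mathcal O_j^J)$ is eventually equal to a fixed pair $(e_j,\mathcal O_j)$. Then $u(0)=\tilde u(0)$. By \eqref{eq:sep}, $u$ and $\tilde u$ differ at arbitrarily small times.

Choose a smooth function $\chi$ equal to $0$ on $[0,\frac14]$ and to $1$ on $[\frac12,\infty)$. Define
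\[
\ce(t,f)=\sum_je_j(t)\,\chi\big(c_1^{-1}2^j\|f-u(t)\|_{H^s}\big)
\]
for $t\in[0,1]$, and $\ce=0$ for other $t$. By \eqref{eq:kick}, this map satisfies (H) and part (1) of the theorem.

Fix $t'\in(0,1)$. Only finitely many $e_j$ are active on $[t',1]$. So for large $J$, both $u^J$ and $\tilde u^J$ solve \eqref{eq:kdv} on $[t',1]$ with this $\ce$. Choose $t_J\to0$ slowly enough that this holds on $[t_J,1]$. Extend both restrictions backward to smooth solutions of \eqref{eq:kdv} on $[0,1]$.

By Lemma~\ref{le:apriori}(2), the extended solutions are precompact in $C([0,1];H^s)$. Their limits agree with $u$ and $\tilde u$, respectively, on $(0,1]$, and hence on $[0,1]$. This proves part (2). The same sequences converge in every weaker Sobolev norm, which gives the last assertion of the theorem. \qed

\end{document}
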